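# The Complexity of Computing Finite Soluble Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm for the finite soluble quotient $G/\mathcal L(G)$ of a finitely presented group. For a fixed list $\mathcal L$, its running time is almost linear in the order of the group acting on the last layer, times a polynomial in the lengths of the input and the output. Under the strong exponential time hypothesis this exponent is optimal. A second algorithm uses only polynomial space. For every list $\mathcal L$ we determine when polynomial time is possible.

## 1. Introduction

A finite soluble group $H$ has a power conjugate presentation of length polynomial in $\log|H|$. A soluble quotient algorithm finds such presentations for quotients of a finitely presented group $G$, adding one elementary abelian layer at a time. Each layer is a module for a quotient $Q$ found earlier, and $|Q|$ may be exponential in the length of both the input and the output.

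There are two established ways to find a layer. Niemeyer (1994), following Leedham-Green (1984), derives a module presentation and passes it to the vector enumerator of Linton (1991). The enumerator may build modules as large as the regular module, even when the answer is small. Plesken (1987), and Dietrich and Hulpke (2021), treat the simple modules of $Q$ one at a time by dense linear algebra. A simple module can have dimension about $|Q|^{1/2}$, so this can cost $|Q|^{\omega/2}$, where $\omega$ is the exponent of matrix multiplication. Here we lower the exponent to $1$ and prove matching conditional lower bounds.

We use the series of Niemeyer (1994). Put $\mathcal P^p_0(G)=G$ and $\mathcal P^p_{j+1}(G)=[\mathcal P^p_j(G),G]\,\mathcal P^p_j(G)^p$. Let $\mathcal L=[(p_1,c_1),\dots,(p_k,c_k)]$, with primes $p_i\ne p_{i+1}$ and integers $c_i\ge1$. Define
$$\mathcal L_{1,0}(G)=G,\qquad \mathcal L_{i,j}(G)=\mathcal P^{p_i}_j(\mathcal L_{i,0}(G)),\qquad \mathcal L_{i+1,0}(G)=\mathcal L_{i,c_i}(G),$$
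and $\mathcal L(G)=\mathcal L_{k,c_k}(G)$. To *compute* $H=G/\mathcal L(G)$ means to find a consistent power conjugate presentation for $H$ which refines this series, together with the images of the generators of $G$.

Let $\ell$ be the length of the input $(G,\mathcal L)$, let $n=2+\log_2|H|$, and let $\delta$ be the derived length of $H$, with $\delta=1$ if $H$ is trivial. Let $H_0=G/\mathcal L_{k,0}(G)$ be the quotient reached before the last prime. Time is counted in bit operations on a random access machine. A Las Vegas algorithm uses random bits but never gives a wrong answer.

**Theorem 1.1.** *There is a constant $C$ such that, for every $\varepsilon>0$, some Las Vegas algorithm computes $G/\mathcal L(G)$ from $G$ and $\mathcal L$ in expected time*
$$O\bigl(|H_0|^{1+\varepsilon}\,\ell^{C}\,n^{C\delta}\bigr).$$

The factor $n^{C\delta}$ has the form of the known bounds for a single multiplication in $H$ (Höfling, 2004; Newman and Niemeyer, 2015). It is polynomial in $n$ when $\mathcal L$ is fixed. In general $\delta=O(\log n)$ (Glasby, 1989).

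**Theorem 1.2.** *A deterministic algorithm computes $G/\mathcal L(G)$ from $G$ and $\mathcal L$ in space $(\ell+n)^{O(1)}$.*

We use the strong exponential time hypothesis (SETH) of Impagliazzo and Paturi (2001) in its randomised form. It says that for each $\eta>0$ there is a $w$ such that no bounded-error algorithm decides $w$-SAT on $\nu$ variables in time $O(2^{(1-\eta)\nu})$.

**Theorem 1.3.** *Fix the list $\mathcal L$.*

(a) *If $k\ge2$ and SETH holds, then for no $\varepsilon>0$ does a Las Vegas algorithm compute $G/\mathcal L(G)$ in expected time $|H_0|^{1-\varepsilon}(\ell+n)^{O(1)}$.*

(b) *A deterministic algorithm with running time $(\ell+n)^{O(1)}$ exists*

- *unconditionally, if $k=1$;*
- *if and only if $\mathsf P=\mathsf{NP}$, if $k=2$ and $c_1=1$;*
- *if and only if $\mathsf P=\mathsf{PSPACE}$, in all other cases.*

The case $k=1$ is the classical $p$-quotient algorithm. The closest hardness results known to us concern epimorphisms onto a fixed finite group. That problem is $\mathsf{NP}$-complete for non-abelian simple targets (Kuperberg and Samperton, 2018) and for non-nilpotent dihedral targets (Elder, Shen and Weiß, 2026).

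Our algorithm keeps Niemeyer's module presentation, in a compressed form, and Plesken's idea of lifting by one simple module at a time. The simple modules are not written as dense matrices. We construct them so that group elements act in almost linear time, and test them by the method of Wiedemann (1986). The construction rests on Clifford theory and on the operators of Weil (1964). These tools are also used for Fourier transforms on soluble groups in the preprint arXiv:2612.42441, on which we do not rely. Here they have to work in every characteristic, over the fields of definition of the modules, and with almost linear preprocessing.

## 2. A presentation for the next layer

The basic step passes from $K=G/\mathcal L_{i,j}(G)$ to $K^+=G/\mathcal L_{i,j+1}(G)$. Let $\theta:G\to K$ be the natural map and $R$ its kernel. Put $p=p_i$, $P=\mathcal L_{i,0}(K)$ and $Q=K/P$. Then $N_0=R/[R,R]R^p$ is an $\mathbb F_pK$-module, and the kernel of $K^+\to K$ is the $\mathbb F_pQ$-module
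$$N=N_0/[N_0,P].$$
All modules are right modules, and $\dim$ means dimension over $\mathbb F_p$.

### 2.1 Collecting with tails

Take a normal series $K=K_0\ge\dots\ge K_\delta=1$ with abelian factors. In this section $\delta$ denotes its length. Write each factor as a direct product of non-trivial cyclic groups of prime power order. Let $a_1,\dots,a_h$ be preimages of their generators, listed from the top layer down, and let $e_1,\dots,e_h$ be the orders of the cyclic groups.

Every element of $K$ is a unique *normal word* $a_1^{f_1}\cdots a_h^{f_h}$ with $0\le f_i<e_i$. Exponents are stored in binary. The relations
$$a_i^{e_i}=v_{ii},\qquad a_j^{a_i}=v_{ij}\quad(i<j),$$
in which each $v_{ij}$ is a normal word in $a_{i+1},\dots,a_h$, form a *layered presentation of depth $\delta$*. Inserting suitable powers of the $a_i$ turns it into a consistent power conjugate presentation. Each subgroup $\langle a_i,\dots,a_h\rangle$ inherits a layered presentation.

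Let $\hat K$ be an extension of $K$ by a $K$-module $M$, with preimages $\hat a_i$ of the $a_i$. For $g\in K$ let $\hat g$ be the normal word of $g$ evaluated at the $\hat a_i$. The *tails* $y_{ij}\in M$ are defined by
$$\hat a_i^{\,e_i}=\hat v_{ii}\,y_{ii},\qquad \hat a_j^{\,\hat a_i}=\hat v_{ij}\,y_{ij}.\tag{1}$$
A *module program* starts from symbols for the tails. Each of its instructions forms a sum, a negative, or an image under an element of $K$, of earlier values.

The next lemma is the collection bound cited in the introduction, with the tails recorded and with powers handled by repeated squaring, as in Gebhardt (2002).

**Lemma 2.1.** *Given normal words $g$ and $g'$, one can find in time $n^{O(\delta)}$ the normal word $gg'$ and a module program $\gamma$ such that $\hat g\,\hat g'=\widehat{gg'}\,\gamma$ in every extension $\hat K$.*

*Proof.* Represent elements of $\hat K$ by a normal word and a module program. Let $\hat K_1$ be the preimage of $K_1$. By induction on $\delta$ it suffices to reduce one multiplication in $\hat K$ to $n^{O(1)}$ multiplications in $\hat K_1$.

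Conjugation by $\hat a_i^f$ on $\hat K_1$ is specified by the images of those $\hat a_j$ which lie in $\hat K_1$, since on $M$ it acts as $a_i^f$. Such an automorphism is applied with $O(n)$ multiplications, and two are composed with $O(n^2)$. For $f=1$ it is given by (1), so repeated squaring yields it for any $f<e_i$.

If $a_i$ and $a_j$ belong to the top layer, then (1) exhibits $\hat a_i^{e_i}$ and $[\hat a_j,\hat a_i]$ as elements of $\hat K_1$. We obtain $[\hat a_j^{f'},\hat a_i^f]$ by doubling the exponents, using
$$[xy,z]=[x,z]^y[y,z],\qquad [x,yz]=[x,z][x,y]^z.$$

The word $\hat g\hat g'$ contains at most $2h$ powers of top-layer generators. Sort them by $O(n^2)$ interchanges of neighbours, and merge powers of the same generator. Each operation creates at most one element of $\hat K_1$, which is moved to the right end by at most $2h$ conjugations. ∎

Inverses are also available, because $x^{|K|}\in M$ for every $x\in\hat K$.

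**Lemma 2.2.** *From a layered presentation of depth $\delta$ one can pass, in time $n^{O(\delta)}$, to a layered presentation along the derived series, or along any other given normal series with non-trivial abelian factors. Elements are converted within the same bound. The new generators arise from the old ones by $n^{O(1)}$ group operations.*

*Proof.* We use the standard algorithms for induced generating sequences (Laue et al., 1984; Holt et al., 2005, Chapter 8). With powers formed by repeated squaring, they find subgroups, normal closures, derived subgroups and exponent vectors in factor groups with $n^{O(1)}$ group operations. This gives a presentation for each abelian factor, and its Smith normal form gives the cyclic decomposition. Now apply Lemma 2.1. ∎

### 2.2 The module presentation

A relator of a module presentation is a sum of terms $c\,y\,g$, where $c\in\mathbb F_p$, $y$ is a generator and $g$ is a group element. The *length* of the presentation is the number of generators plus the total number of terms. The following is a quantitative form of Theorems 4.2 and 5.1 of Niemeyer (1994).

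**Theorem 2.3.** *Suppose we are given a presentation of $G$ with generating set $X$, a layered presentation of depth $\delta$ for $K$, the normal words $\theta(x)$ for $x\in X$, and a straight-line program of length $\ell'$ in $X$ which computes preimages $\tilde a_i\in G$ of the $a_i$. Then $N$ has a presentation as an $\mathbb F_pQ$-module of length $(\ell+\ell')n^{O(\delta)}$, computable in time polynomial in this bound.*

*Proof.* Take generators $y_{ij}$ for $i\le j$, and $z_x$ for $x\in X$. Each equation below has two sides with the same normal word. Evaluating it by Lemma 2.1 therefore gives a module relator, in the form of a module program.

For each $i$ put $w_i=\hat v_{ii}y_{ii}$. Let $\sigma_i$ be the substitution which sends $\hat a_j$ to $\hat v_{ij}y_{ij}$ for $j>i$, and which acts on module elements as $a_i$. Applying Lemma 2.1 to $\langle a_{i+1},\dots,a_h\rangle$, impose the conditions that

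1. $\sigma_i$ preserves the relations (1) among $\hat a_{i+1},\dots,\hat a_h$;
2. $\sigma_i$ fixes $w_i$;
3. $\sigma_i^{e_i}$, formed by repeated squaring, agrees with conjugation by $w_i$ on $\hat a_{i+1},\dots,\hat a_h$.

Then substitute $\widehat{\theta(x)}\,z_x$ for each $x\in X$, and impose the conditions that

4. each relator of $G$ evaluates to $1$;
5. each $\tilde a_i$ evaluates to $\hat a_i$.

Let $M$ be the $\mathbb F_pK$-module so presented. We first construct an extension $\hat K$ of $K$ by $M$ with tails $y_{ij}$. Suppose the extension of $\langle a_{i+1},\dots,a_h\rangle$ has been constructed, so that the evaluations in 1–3 are valid in it. By condition 1, and because $M$ is a $K$-module, $\sigma_i$ is an endomorphism of this extension. It is bijective on $M$ and on the quotient by $M$, so it is an automorphism. Conditions 2 and 3 are then the hypotheses of the cyclic extension theorem, which allows us to adjoin $\hat a_i$. Downward induction gives $\hat K$.

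By conditions 4 and 5 there is a homomorphism $G\to\hat K$ which lifts $\theta$ and sends $\tilde a_i$ to $\hat a_i$. It induces a module map $N_0\to M$.

The extension $G/[R,R]R^p$, with the preimages $\tilde a_i$, has its own elements $y_{ij}$ and $z_x$. They satisfy conditions 1–5, so there is also a module map $M\to N_0$. Modulo the image of this map, the extension is generated by the $\tilde a_i$, and these satisfy the relations of $K$. Hence $M\to N_0$ is onto. The composite $M\to N_0\to M$ fixes the generators, so $M\cong N_0$.

Reading the presentation over $\mathbb F_pQ$ gives $N$. Finally, replace each instruction of a module program by one new generator and one relator with at most three terms. ∎

## 3. The simple modules

In Sections 3 and 4, $Q$ is any finite soluble group, given by a layered presentation along its derived series, and $p$ is any prime. All algorithms are Las Vegas and all times are expected times.

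We write $\tilde O(x)$ for $O(x\,|Q|^{\varepsilon}(\log p)^{O(1)})$, where $\varepsilon>0$ may be chosen arbitrarily small. Since $Q$ has derived length $O(\log\log|Q|)$, a multiplication in $Q$ costs $\tilde O(1)$ by Lemma 2.1. For a finite field $E$ put $\deg E=[E:\mathbb F_p]$.

**Theorem 3.1.** *In time $\tilde O(|Q|)$ one can construct all simple $\mathbb F_{p^2}Q$-modules $V$ in the following form. Each $V$ is a row space $F_V^{d_V}$ over a finite field $F_V$, and $Q$ acts $F_V$-linearly. For $v\in V$ and $g\in Q$, the vector $vg$ is computed in time $\tilde O(\dim V)$. Moreover*
$$\sum_V d_V^{\,2}\deg F_V\le 2|Q|.\tag{2}$$

The field $\mathbb F_{p^2}$ is used only to make $-1$ a square.

### 3.1 Finite fields

Fields are stored in the *standard form* $\mathbb F_p[z]/(f)$. All fields in this section have degree at most $2|Q|$. We use fast polynomial arithmetic and the following result of Kedlaya and Umans (2011), as extended to two variables by Poteaux and Schost (2013).

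> Let $E$ be in standard form, and let $E'=E[x]/(g)$ be a field of degree $d$ over $\mathbb F_p$, possibly $E$ itself. Let $\beta,\gamma\in E'$ and let $\lambda:E'\to\mathbb F_p$ be linear. For any fixed $\varepsilon>0$, in time $O(d^{1+\varepsilon}(\log p)^{O(1)})$ one can evaluate at $\gamma$ a polynomial of degree less than $d$ over $\mathbb F_p$, and one can compute $\lambda(\beta\gamma^i)$ for all $i<2d$.

Thus an embedding or automorphism, specified by the image of $z$, is applied in time $\tilde O(d)$. Powers of the Frobenius map, and traces and norms to subfields, follow by doubling.

We also use the method of Shoup (1994). Choose $\lambda$ with $\lambda(1)\neq0$, and let $f$ be the minimal polynomial of $\gamma$. Then
$$\sum_{i\ge0}\lambda(\beta\gamma^i)X^{-i-1}=f_\beta(X)/f(X)$$
for a polynomial $f_\beta$, and $\beta=f_\beta(\gamma)/f_1(\gamma)$ whenever $\beta\in\mathbb F_p(\gamma)$. So rational reconstruction finds $f$ and expresses $\beta$ as a polynomial in $\gamma$. A random element generates a finite field with probability at least $1/2$. Hence $E'$, or any subfield of it, can be put in standard form, with conversions in both directions, in time $\tilde O(d)$.

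**Lemma 3.2.** *Let $c\in E^\times$ and $r=\deg E$, and let $m$ be prime to $p$, with $mr\le2|Q|$. In time $\tilde O(mr)$ one can factorise $x^m-c$ over $E$ and construct an isomorphism from $E[x]/(x^m-c)$ onto a product of fields in standard form. The isomorphism and its inverse are applied in time $\tilde O(mr)$.*

*Proof.* We follow the trace method of von zur Gathen and Shoup (1992). Let $\phi$ be the $p$-th power map on $E[x]/(x^m-c)$. Each $\phi^i(x)$ is a scalar multiple of a power of $x$, and is found by doubling. So for $i\le mr$ the map $\phi^i$ can be applied term by term in time $\tilde O(mr)$.

The degree $t$ of an irreducible factor divides $m\varphi(m)$, where $\varphi$ is Euler's function. This number has $O(m^\varepsilon)$ divisors. Greatest common divisors with $\phi^{rt}(x)-x$, for the divisors $t\le m$ in increasing order, separate the factors by degree.

For a random $a$, compute $b=\sum_{i<rt}\phi^i(a)$ by doubling. Its residues modulo the factors of degree $t$ are independent uniform elements of $\mathbb F_p$. Take greatest common divisors with $b$ if $p=2$, and with $b^{(p-1)/2}-1$ otherwise. This separates two given factors with probability at least $4/9$, so an expected $O(\log m)$ rounds separate them all. Fast remaindering, Chinese remaindering and the conversions above give the isomorphism. ∎

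### 3.2 Crossed products

A *crossed product* $B=E*T$ is a ring $\bigoplus_{t\in T}u_tE$, where $E$ is a finite field of characteristic $p$, $T$ is a finite soluble group, and the $u_t$ are units with
$$u_1=1,\qquad u_su_t\in u_{st}E^\times,\qquad u_t^{-1}Eu_t=E.$$
Let $\sigma_t$ be the automorphism of $E$ induced by $u_t$, and let $T_0$ be the kernel of $t\mapsto\sigma_t$. The elements of the sets $u_tE^\times$ are called *monomials*. We always have $\mathbb F_{p^2}\le E$ and $\dim B\le2|Q|$.

Choose a polycyclic generating sequence for $T$ with relative orders greater than $1$. Let $\Sigma$ consist of the powers $a^{2^j}$ of its terms, with $2^j$ less than the relative order of $a$. Then $|\Sigma|=O(\log|T|)$, and each element is a word of length $O(\log|T|)$ in $\Sigma$. A *table* for $B$ lists such words, the products $u_tu_s$ for $t\in T$ and $s\in\Sigma$, and the maps $\sigma_s$ for $s\in\Sigma$.

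With a table, an operation in $T$ costs $\tilde O(1)$, and a product or inverse of monomials costs $\tilde O(\deg E)$. Subgroups are handled by listing their elements. Since a subgroup is generated after at most $\log_2|T|$ enlargements, normal closures, derived series and a set $\Sigma$ are found with $\tilde O(|T|)$ group operations.

We say that a $B$-module $V$ has *costs* $(\alpha,\beta)$ if an element of $E$ can be applied to a vector in time $\alpha\dim V$, and a monomial in time $\beta\dim V$.

**Lemma 3.3.** *Let $B=E*T$ be given by a table, with $T_0\ne1$. In time $\tilde O(\dim B)$ one can find integers $\mu_i$ and tables for crossed products $B_i=E_i*T_i$, with $E\le E_i$ and $|T_i|\le|T|/2$, such that there is an epimorphism*
$$B\longrightarrow\prod_i M_{\mu_i}(B_i)$$
*with nilpotent kernel. If a non-zero $B_i$-module $W$ has costs $(\alpha,\beta)$, then the $B$-module $W^{\mu_i}$ has costs*
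$$\bigl(\alpha+\tilde O(1),\ \ \beta+\alpha\,(\log2|Q|)^{O(1)}+\tilde O(1)\bigr).\tag{3}$$

*Proof.* Put $r=\deg E$. From the last non-trivial derived subgroup of $T_0$ we obtain a non-trivial elementary abelian $q$-subgroup $A\le T_0$ which is normal in $T$. The commutators $[u_a,u_b]$ define an alternating form on $A$ with values in the $q$-th roots of unity of $E$. Its radical is normal in $T$.

If the radical is non-trivial, replace $A$ by it. If some subgroup of order $q$ in $A$ is normal in $T$, replace $A$ by that subgroup. Both tests cost $\tilde O(|A|r)$. Put $C=\bigoplus_{a\in A}u_aE$. Two cases remain.

*Case 1: the form is trivial.* Here
$$C=E[x_1,\dots,x_h]/(x_1^q-c_1,\dots,x_h^q-c_h),$$
where the $x_i$ are monomials over a basis of $A$. The radical $J$ of $C$ is invariant under all monomials, so $JB$ is a nilpotent ideal of $B$.

If $q=p$, then $C/J=E$, with $x_i\mapsto c_i^{1/p}$. If $q\ne p$, then $J=0$. In that case we adjoin the $x_i$ in turn, applying Lemma 3.2 to every field obtained so far. Either way we get an isomorphism of $C/J$ with a product of fields $E_{\mathfrak m}$ in standard form, indexed by the maximal ideals $\mathfrak m$. Each of the $h$ stages contributes $\tilde O(\dim C)$ to the cost of finding it, applying it or inverting it. We record the images of $x_1,\dots,x_h$ and of the generator of $E$. A monomial of $C$ can then be mapped into $E_{\mathfrak m}$ in time $\tilde O(\deg E_{\mathfrak m})$.

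Conjugation by $u_s$, for $s\in\Sigma$, permutes these fields, and it can be applied to any element of $C$ in time $\tilde O(\dim C)$. Number the fields. For each binary digit, conjugate the idempotent supported on the fields whose number has that digit equal to $1$. This determines the permutation. Conjugating the tuple of standard generators determines all the isomorphisms $E_{\mathfrak m}\to E_{\mathfrak m^s}$. By composition, for any $t\in T$ we find $\mathfrak m^t$ in time $\tilde O(1)$, and the isomorphism $E_{\mathfrak m}\to E_{\mathfrak m^t}$ in time $\tilde O(\deg E_{\mathfrak m})$.

Choose one $\mathfrak m$ in each orbit. Let $\epsilon$ be its idempotent, $S\ge A$ its stabiliser, and $s_1,\dots,s_\mu$ a right transversal of $S$ in $T$. These, with lookup tables for the cosets, are found by running through $T/A$. There are at most $|A|$ orbits, so the total cost is $\tilde O(|T|)$.

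The conjugates of $\epsilon$ are orthogonal idempotents with central sum. The corresponding direct factor of $B/JB$ is therefore $M_\mu(B')$, where
$$B'=\epsilon(B/JB)\epsilon=E_{\mathfrak m}*(S/A).$$
As its distinguished units we take $u_t\epsilon$, with $t$ in a transversal of $A$ in $S$. Each entry of its table costs $\tilde O(\deg E_{\mathfrak m})$. So all the tables together cost $\tilde O(\dim B)$.

We have $W^\mu=\bigoplus_iW\otimes u_{s_i}$. For a monomial $b$, write $u_{s_i}b=b_iu_{s_j}$, where $b_i$ is a monomial over an element of $S$. Then $b$ maps the $i$-th summand to the $j$-th by the monomial $b_i\epsilon$ of $B'$. This monomial is found in time $\tilde O(\deg E_{\mathfrak m})$, and it lies in $E_{\mathfrak m}$ if $b\in E$. Since $\deg E_{\mathfrak m}\le\dim W$, we obtain (3).

*Case 2: the form is non-degenerate and no subgroup of order $q$ in $A$ is normal in $T$.* Now $|A|=q^{2h}$, and $E$ contains a primitive $q$-th root of unity $\zeta$. We list its powers.

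We have $(u_au_b)^q=\pm u_a^qu_b^q$. The sign can be negative only for $q=2$, and then $-1$ is a square. Thus $a\mapsto u_a^q$ induces a homomorphism from $A$ to $E^\times/(E^\times)^q$, a group of order $q$. Its kernel is normal in $T$. If the kernel were a hyperplane, its radical would be a normal subgroup of order $q$. So every $u_a^q$ is a $q$-th power.

By Lemma 3.2 we can therefore choose monomials $x_1,y_1,\dots,x_h,y_h$ of order $q$ over a symplectic basis of $A$. Put $\mu=q^h$. Identify $C$ with $M_\mu(E)=M_q(E)^{\otimes h}$ by letting $x_i$ and $y_i$ be $\operatorname{diag}(1,\zeta,\dots,\zeta^{q-1})$ and a cyclic permutation matrix in the $i$-th factor.

Let $t$ run through a transversal of $A$ in $T$ containing $1$. For $\gamma\in M_\mu(E)$, let $\gamma^{\sigma_t}$ denote the result of applying $\sigma_t$ to every entry. This map permutes the lines $u_aE$. Hence
$$u_t^{-1}\gamma u_t=\psi(\gamma^{\sigma_t})$$
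for an $E$-algebra automorphism $\psi$ of $C$ which permutes these lines. It induces a symplectic map of $A$. Symplectic Gaussian elimination writes that map as a product of $O(h)$ transvections.

Every transvection is induced by conjugation with an element $f(u)$, where $u\in C$ is a monomial with $u^q=1$ and $f$ is a polynomial of degree less than $q$. Indeed, let $b\in C$ be a monomial with $b^{-1}ub=\zeta^lu$. For odd $q$, choose $f$ with $f(\zeta^j)=\zeta^{\kappa j^2}$. Then
$$f(u)^{-1}\,b\,f(u)=b\,f(\zeta^lu)^{-1}f(u)=\zeta^{-\kappa l^2}\,b\,u^{-2\kappa l}.$$
For $q=2$, choose $f(1)=1$ and $f(-1)=\sqrt{-1}$. Then $b$ is fixed if $l=0$, and is sent to $-\sqrt{-1}\,bu$ if $l=1$.

An $E$-algebra automorphism which fixes every line multiplies the lines by a character of $A$. By non-degeneracy it is conjugation by a monomial, which is read off from its values on the $x_i$ and $y_i$. Altogether $\psi$ is conjugation by a product $c_t$ of $O(h)$ elements $f(u)$ and one monomial. These factors are found in time $\tilde O(\mu r)$. We take $c_1=1$.

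The matrix $c_t$ can be applied quickly to $W^\mu$, for any $E$-space $W$. The matrix $u$ is either diagonal or, after rescaling the basis, a permutation matrix with all cycles of length $q$. So $f(u)$ is either diagonal or amounts to $\mu/q$ cyclic convolutions of length $q$. We perform these by the algorithm of Cantor and Kaltofen (1991), over the commutative ring $E\oplus W$ in which $W$ has square zero. Thus $c_t$ is applied with $\mu(\log2|Q|)^{O(1)}$ additions and scalar multiplications in $W$, and further time $\tilde O(\mu r)$.

Put $v_t=u_tc_t^{-1}$. Then $v_t^{-1}\gamma v_t=\gamma^{\sigma_t}$ for $\gamma\in C$. Since $B=\bigoplus_tv_tC$, the centraliser of $M_\mu(\mathbb F_p)$ in $B$ is
$$B'=\bigoplus_tv_tE=E*(T/A),$$
and $B=M_\mu(B')$.

To fill the table of $B'$, write $u_su_t=u_{t'}b$, with $s,t,t'$ in the transversal and $b$ a monomial of $C$. Then $v_sv_t=v_{t'}e$, where $e\in E^\times$ satisfies
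$$e\,c_s^{\sigma_t}c_t=c_{t'}b.$$
Applying both sides to one non-zero vector of $E^\mu$ gives $e$ in time $\tilde O(\mu r)$. So the table costs $\tilde O(|T/A|\mu r)$, which is $\tilde O(\dim B)$.

On $W^\mu$, elements of $E$ act coordinatewise. A monomial $u_tb=v_tc_tb$ acts by $v_t$ on each coordinate, followed by the matrices $c_t$ and $b$. This gives (3). ∎

### 3.3 Proof of Theorem 3.1

Start with $\mathbb F_{p^2}Q$ and apply Lemma 3.3 as long as possible. This gives a tree of crossed products of depth at most $\log_2|Q|$. The dimensions on any one level sum to at most $2|Q|$. Since each node has its own table, the whole tree costs $\tilde O(|Q|)$.

At a leaf $B=E*T$, the group $T$ acts faithfully on $E$. So $T=\langle t\rangle$ is cyclic, of order $m$ say, and its fixed field $F$ satisfies $[E:F]=m$. Put $F$ in standard form.

For a uniformly random $b\in E^\times$, the element $(u_tb)^m=u_t^m\,\mathrm N_{E/F}(b)$ is uniform in $F^\times$. After at most $m$ trials on average it equals $e^m$ for some $e\in F$. Each trial, including the search for $e$, costs $\tilde O(\deg E)$: we use Lemma 3.2 over $F$, and a power of the Frobenius map for the $p$-part of $m$. Then $u=u_tbe^{-1}$ satisfies $u^m=1$. Letting $u$ act as $\sigma_t$, and $E$ by multiplication, identifies $B$ with $\operatorname{End}_F(E)$.

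The module $E$ has both costs $\tilde O(1)$. The polynomial $g=\prod_{j<m}(x-z^{\sigma_t^j})$ gives an isomorphism $E\cong F[x]/(g)$. By Section 3.1 this provides coordinates over $F$, with conversions in time $\tilde O(\deg E)$. The work at the leaf is $\tilde O(m\deg E)=\tilde O(\dim B)$.

Composing the epimorphisms of Lemma 3.3, we obtain an epimorphism $\mathbb F_{p^2}Q\to\prod_VM_{d_V}(F_V)$ with nilpotent kernel and with one factor for each leaf. This proves (2) and shows that every simple module occurs.

Finally, follow (3) from a leaf to the root. The first cost grows by $\tilde O(1)$ at each of at most $\log_2|Q|$ levels, so it remains $\tilde O(1)$. The second cost therefore also grows by only $\tilde O(1)$ at each level. ∎

For example, take $Q=S_3$ and $p=2$, as in the computation with $S_4$ in Niemeyer (1994). Case 1 applies with $A=C_3$. The three maximal ideals of $\mathbb F_4A$ form two orbits, which give $M_2(\mathbb F_4)$ and $\mathbb F_4C_2$. A second application reduces $\mathbb F_4C_2$ to $\mathbb F_4$.

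## 4. An enumeration algorithm

The algorithm of this section replaces the vector enumerator. Its input is:

1. the group $Q$ and the prime $p$;
2. a presentation of length $L$ for an $\mathbb F_pQ$-module $N$, with generators $y_1,y_2,\dots$.

Its output is:

1. a basis of $N$ and the matrices of the generators of $Q$;
2. the coordinates of each $y_j$.

**Theorem 4.1.** *This output can be computed in time $\tilde O(|Q|)\,(L+\dim N)^{O(1)}$.*

Let $\Sigma$ be the generating set formed from the layered presentation as in Section 3.2. Write every group element as a word of length $O(\log|Q|)$ in $\Sigma$. The squaring relations, together with $a_i^{e_i}=v_{ii}$ and $a_ja_i=a_iv_{ij}$, present $Q$ as a monoid. Their total length is $(\log 2|Q|)^{O(1)}$.

The algorithm maintains an epimorphism $\pi:N\to\bar N$, beginning with $\bar N=0$. It also maintains elements $b_1,\dots,b_m\in N$ whose images $\bar b_i$ form a basis of $\bar N$. Each has a *definition*, either $b_l=y_j$ or $b_l=b_is$ with $i<l$ and $s\in\Sigma$. Such a basis is obtained by *spinning*: take the images of the generators and apply elements of $\Sigma$ repeatedly, keeping each vector which is independent of those kept before.

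Let $V$ be an $\mathbb F_pQ$-module. Introduce unknowns $v_j$ and $w_{i,s}$ in $V$, and let $s\in\Sigma$ act linearly on $\bar N\oplus V$ by
$$(\bar b_i,0)s=(\bar b_is,\,w_{i,s}),\qquad (0,v)s=(0,vs).$$
Let $\mathcal S(V)$ be the following system of conditions.

1. The relations of $Q$ hold on each vector $(\bar b_i,0)$.
2. The vectors $(\pi(y_j),v_j)$ satisfy the relators of $N$.
3. $v_j=0$ for each definition $b_l=y_j$, and $w_{i,s}=0$ for each definition $b_l=b_is$.

The components in $\bar N$ satisfy conditions 1 and 2 automatically. So $\mathcal S(V)$ is a homogeneous linear system in the unknowns.

**Lemma 4.2.** *The system $\mathcal S(V)$ has a non-zero solution if and only if $\operatorname{Hom}_Q(\ker\pi,V)\neq0$. A non-zero solution defines a homomorphism $\psi:N\to\bar N\oplus V$ whose image is larger than $\bar N$.*

*Proof.* Take a solution. By conditions 1 and 2, $\bar N\oplus V$ is a $Q$-module and $y_j\mapsto(\pi(y_j),v_j)$ defines a homomorphism $\psi$ which lifts $\pi$. Thus $\psi(\ker\pi)\le V$. By condition 3 and induction, $\psi(b_i)=(\bar b_i,0)$.

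Suppose that $\psi(\ker\pi)=0$. Then $\psi(N)=\bar N\oplus0$. This is a submodule containing every $\psi(y_j)$, so all the unknowns vanish. A non-zero solution therefore gives a non-zero map $\ker\pi\to V$ and a larger image.

Conversely, let $\chi:\ker\pi\to V$ be a non-zero homomorphism. Extend it to a linear map $\eta:N\to V$ with $\eta(b_i)=0$. The map $(x,v)\mapsto(\pi(x),\eta(x)+v)$ identifies the $Q$-module
$$(N\oplus V)/\{(x,-\chi(x)):x\in\ker\pi\}$$
with $\bar N\oplus V$. Hence $v_j=\eta(y_j)$ and $w_{i,s}=\eta(b_is)$ form a solution. If it were zero, the image of $N$ would lie in $\bar N\oplus0$, contrary to $\chi\neq0$. ∎

*Proof of Theorem 4.1.* Construct the modules $V$ of Theorem 3.1. As an $\mathbb F_pQ$-module, each is a sum of one or two copies of a simple module, and every simple module arises in this way. By Lemma 4.2, $\pi$ is an isomorphism exactly when no $\mathcal S(V)$ has a non-zero solution. If $\mathcal S(V)$ has one, then
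$$\dim V\le2\dim N.\tag{4}$$

Fix $V=F^d$ and regard $\mathcal S(V)$ as a system over $F$. Pad its matrix with zeros to a singular square matrix of size
$$\nu\le d\,(L+m)(\log2|Q|)^{O(1)}.$$
We do not store this matrix. To apply it to a vector, we evaluate the conditions letter by letter. By Theorem 3.1 this costs $(L+m)^{O(1)}\tilde O(d\deg F)$.

We now use the rank algorithm of Kaltofen and Saunders (1991, Theorem 3), which is based on Wiedemann's method. Over a field with at least $3\nu(\nu+1)$ elements, it returns the rank with probability at least $1/2$. It uses $O(\nu)$ matrix–vector products and $\nu^2(\log\nu)^{O(1)}$ field operations. If $F$ is smaller, we pass to an extension of degree $O(\log\nu)$.

The number returned never exceeds the rank. Indeed, it is one less than the degree of a divisor of the minimal polynomial of a matrix of no larger rank, and the minimal polynomial of a matrix of rank $\rho$ has degree at most $\rho+1$. So if the number returned equals the number of unknowns over $F$, then $\mathcal S(V)$ certainly has only the zero solution.

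Run this test $C_1\log_2(2|Q|)$ times for each $V$, where $C_1$ is a large constant. By (2) the total cost is
$$(L+m)^{O(1)}\sum_V\tilde O(d_V^{\,2}\deg F_V)=(L+m)^{O(1)}\tilde O(|Q|).$$

Whenever the tests fail to exclude a module $V$, solve $\mathcal S(V)$ by Gaussian elimination. If there is only the zero solution, this happens with probability at most $(2|Q|)^{-C_1}$. The expected cost of all such eliminations is then within the bound. If there is a non-zero solution, (4) shows that the elimination costs $(L+\dim N)^{O(1)}\tilde O(1)$. In that case replace $\bar N$ by $\psi(N)$, spin a new basis, and begin a new round.

Each new round increases $\dim\bar N$, so there are at most $1+\dim N$ rounds. ∎

## 5. A soluble quotient algorithm

### 5.1 Almost linear time

The input of the basic step is:

1. the presentation of $G$;
2. layered presentations for $K$ and $Q$ along their derived series, with the images of the generators of $G$;
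3. a straight-line program for preimages in $G$ of the generators of $K$.

Its output is the corresponding data for $K^+$. The straight-line program takes the place of the labels in Niemeyer's algorithm.

*Proof of Theorem 1.1.* Evaluate the straight-line program in $Q$ to obtain the map $K\to Q$. Construct a presentation of $N$ by Theorem 2.3, and enumerate it by Theorem 4.1. If $N=0$, the series for the current prime has become stationary, and we pass to the next prime.

Otherwise spin a basis of $N$ from the elements $y_{ij}$ and $z_x$, using the $a_i$. Each $y_{ij}$ and $z_x$ is the quotient of two known words in the $\tilde a_i$ and $X$. Every further basis vector is a conjugate of an earlier one by some $\tilde a_i$. So $n^{O(1)}$ new instructions give preimages in $G$ of all the basis vectors.

The matrices and the coordinates of the tails give a layered presentation for $K^+$, with $N$ as an extra layer. The coordinates of the $z_x$ give the epimorphism $G\to K^+$. Lemma 2.2 restores a presentation along the derived series, and adds another $n^{O(1)}$ instructions to the program.

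There are at most $n+k$ basic steps, and at most $n$ of them have $N\ne0$. Throughout, the program has length $n^{O(1)}$ and the depth is at most $\delta+1$. Also $\dim N\le n$, $|Q|\le|H_0|$ and $\log p=O(\ell)$. The time bound follows.

At the end, the images in $H$ of the preimages recorded for the successive modules $N$ give generators for the terms of the $\mathcal L$-series. A last application of Lemma 2.2 gives a layered presentation along this series. Its factors are elementary abelian, so this is the required power conjugate presentation. ∎

### 5.2 Polynomial space

Multiplication in any power conjugate presentation takes only polynomial space. To multiply a normal word $u\,a_i^f\,v$ by $a_i$, where $v$ involves only later generators, we form $u\,a_i^{f+1}v^{a_i}$ and use the power relation if necessary. The part after $a_i$ is accumulated letter by letter, by recursive calls for later generators. The recursion has depth at most the number of generators, and each level stores a bounded number of normal words and counters.

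The presentation is consistent exactly when the resulting maps on normal words satisfy its relations. This too can be checked in polynomial space.

**Lemma 5.1.** *Given $G$, a consistent power conjugate presentation for $K$, the map $\theta$, generators $g_1,\dots,g_t$ of $P$, and $p$, the number $\dim N$ can be computed in polynomial space.*

*Proof.* Consider the covering of the presentation complex of $G$ which corresponds to $R$. Let $C_2\to C_1\to C_0$ be its cellular chain complex over $\mathbb F_p$, with boundary maps $\partial$, and let $Z$ be its space of $1$-cycles. Then
$$N=Z\Big/\Bigl(\partial C_2+\sum_iZ(g_i-1)\Bigr).$$
Define $\Psi:C_2\oplus C_1^t\to C_1\oplus C_0^t$ by
$$\Psi(u,z_1,\dots,z_t)=\Bigl(\partial u+\sum_iz_i(g_i-1),\ \partial z_1,\dots,\partial z_t\Bigr).$$
The map $C_1\to C_0$ has rank $|K|-1$. Hence the denominator above has dimension $\operatorname{rank}\Psi-t(|K|-1)$, and
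$$\dim N=|X|\,|K|+(t-1)(|K|-1)-\operatorname{rank}\Psi.$$

The matrix of $\Psi$ has exponential size, but each entry is computable in polynomial space. The rank of a $\nu\times\nu$ matrix over $\mathbb F_p$ is computable in work space $(\log\nu+\log p)^{O(1)}$. This follows from the uniform circuits of polylogarithmic depth of Mulmuley (1987), evaluated as in Borodin (1977). We run that algorithm, recomputing each entry whenever it is read. ∎

*Proof of Theorem 1.2.* In each basic step compute $D=\dim N$. Add $D$ generators to the presentation of $K$, with relations saying that they commute, have order $p$, generate a normal subgroup, and are centralised by the generators lying in $P$. Run through all choices of the remaining conjugation relations for the new generators, and of words in them to be appended to the old relations and to the words $\theta(x)$.

Accept the first choice for which the presentation is consistent, the relators of $G$ hold, and the images of $X$ generate. The last test is a reachability problem in the Cayley graph, so it takes polynomial space by Savitch's theorem. The group $K^+$ provides an acceptable choice. Any accepted group is a quotient of $K^+$ of order $|K|p^D=|K^+|$, so it is $K^+$. ∎

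With $D$ supplied in unary to the search, both parts of the basic step are polynomial-space computations with output of polynomial length. Consequently:

$$\text{if }\mathsf P=\mathsf{PSPACE},\text{ then }G/\mathcal L(G)\text{ is computable in time }(\ell+n)^{O(1)}.\tag{5}$$

## 6. Lower bounds

In this section $\mathcal L$ is fixed.

### 6.1 From modules to groups

Let $K$ be a finite soluble group with a power conjugate presentation, and let $M$ be a finitely presented $\mathbb F_pK$-module. Form the free product of $K$ with one cyclic group $\langle y\rangle$ of order $p$ for each generator $y$ of $M$. For each module relator $\sum c\,y\,g$, impose the group relator $\prod(g^{-1}yg)^c$. Call the resulting group $G_M$.

**Lemma 6.1.** *The group $G_M$ maps onto $M\rtimes K$. If $M=0$, then $K$ is its largest soluble quotient. In particular, if $\mathcal L(M\rtimes K)=1$, then $|G_M/\mathcal L(G_M)|=|K|$ if and only if $M=0$.*

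*Proof.* In the free product, the kernel of the retraction onto $K$ is the free product of the conjugates $\langle y\rangle^g$ with $g\in K$. Its abelianisation is the free $\mathbb F_pK$-module on the generators $y$. So the kernel $R$ of $G_M\to K$ satisfies $R/[R,R]\cong M$. If $M=0$, then $R$ is perfect and has trivial image in every soluble quotient. ∎

An algorithm for $G/\mathcal L(G)$ thus decides whether $M=0$. We stop it when it exceeds the time allowed for the output $K$, and we answer "$M=0$" only if it has returned a group of order $|K|$. A Las Vegas algorithm is allowed ten times its bound on the expected time, which gives error probability at most $1/10$.

### 6.2 Abelian acting groups

Let $k\ge2$, $q=p_1$ and $p=p_2$. Fix $b\ge2$, and put $U=C_q^{\,b}$ and $h=\lfloor(b-1)\log_2q\rfloor$. The algebra $\mathbb F_pU$ is a product of fields of degree less than $q$, so it has at least $q^{b-1}\ge2^h$ factors. We may therefore write its identity as a sum of non-zero orthogonal idempotents $\epsilon_\alpha$, indexed by $\alpha\in\{0,1\}^h$.

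Take an instance of $w$-SAT on $\nu$ variables. Divide the variables into $m=\lceil\nu/h\rceil$ blocks of size $h$, adding unused variables if necessary, and put $K=U^m$. Each truth assignment corresponds to a non-zero idempotent $\epsilon_{\alpha_1}\otimes\dots\otimes\epsilon_{\alpha_m}$ of $\mathbb F_pK$. These idempotents are orthogonal and have sum $1$.

For each clause, form the sum of the idempotents of the assignments which falsify it. This sum lies in the group algebra of at most $w$ of the factors $U$, so it has boundedly many terms. Let $M$ be the quotient of $\mathbb F_pK$ by the ideal which these sums generate. Then $M\ne0$ if and only if the formula is satisfiable. Moreover $\mathcal L(M\rtimes K)=1$, and $G_M$ is constructed in polynomial time.

*Proof of Theorem 1.3(a).* If $M=0$, then $H=H_0=K$ for the group $G_M$. As $b\to\infty$, the ratio $b\log_2q/h$ tends to $1$. So we can fix $b$, independently of $w$, such that
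$$|K|^{1-\varepsilon}=O\bigl(2^{(1-\varepsilon/2)\nu}\bigr).$$
By Section 6.1, the supposed algorithm would decide $w$-SAT in time $2^{(1-\varepsilon/2)\nu}\nu^{O(1)}$ for every fixed $w$. This contradicts SETH. ∎

### 6.3 Non-abelian acting groups

The next proof describes a computation by operators which each involve only a few factors of a tensor power. This device is familiar from quantum complexity theory (Kitaev, Shen and Vyalyi, 2002).

**Theorem 6.2.** *Fix a prime $p$ and a finite soluble group $U$ whose derived subgroup is not a $p$-group. Given $m$ in unary and a presentation of an $\mathbb F_p[U^m]$-module $M$, it is $\mathsf{PSPACE}$-hard to decide whether $M=0$.*

*Proof.* The intersection of the kernels of the simple $\mathbb F_pU$-modules is a $p$-group. So $U$ has non-abelian image on some simple module. Hence there is an epimorphism $\rho:\mathbb F_pU\to M_d(E)$, with $d\ge2$ and $E$ a finite field.

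Take a deterministic machine which decides a $\mathsf{PSPACE}$-complete language, and an input for it. Encode a configuration and a step counter by a non-zero binary string of polynomial length, with the counter long enough for the whole computation. Define a map $f$ on such strings as follows:

- an accepting configuration goes to the initial configuration, with counter zero;
- a rejecting configuration or an invalid string, including the zero string, goes to $0$;
- any other configuration is advanced by one step and its counter is increased, with result $0$ on overflow.

Then $f(0)=0$, and every orbit of $f$ reaches $0$ if and only if the machine rejects.

The map $f$ has a Boolean circuit of polynomial size. Let $\Omega=\{0,\dots,d-1\}^m$, with one coordinate for each input and each gate, and read every non-zero symbol as $1$. Define $\tilde f:\Omega\to\Omega$ by computing the gates in turn, copying the outputs to the input coordinates, and resetting the gate coordinates to $0$. Every orbit of $\tilde f$ reaches the fixed point $0$ if and only if the machine rejects. Both $\tilde f$ and the constant map $o:\Omega\to\{0\}$ are composites of polynomially many maps which each involve at most three coordinates.

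Let $W=(\mathbb F_p^d)^{\otimes m}$ be the space of functions $\Omega\to\mathbb F_p$, and consider the equations
$$\xi\circ\tilde f=\xi,\qquad \xi\circ o=0\qquad(\xi\in W).$$
If every orbit reaches $0$, their only solution is $\xi=0$. Otherwise the indicator function of the points which never reach $0$ is a non-zero solution.

Introduce an unknown for each intermediate composite. The equations then take the forms $\xi_iA=\xi_j$ and $\xi_i=0$, where each operator $A$ acts on at most three tensor factors. They present a module $M_0$ over $\operatorname{End}(W)$, and $\operatorname{Hom}(M_0,W)$ is their solution space. Since $M_0$ is a direct sum of copies of $W$, it is zero exactly when the machine rejects.

Put $D=E^{\otimes m}$, with tensor products over $\mathbb F_p$. The map $\rho^{\otimes m}$ sends $\mathbb F_p[U^m]$ onto $\operatorname{End}(W)\otimes D$. Its kernel is generated as a right ideal by the $m$ copies of $\ker\rho$. Each $A\otimes1$ has a preimage in the group algebra of at most three factors $U$, and this preimage has boundedly many terms.

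Substitute these preimages in the equations. Add the relators $\xi_i\kappa$, for every generator $\xi_i$ and every $\kappa$ in a basis of each copy of $\ker\rho$. In polynomial time we obtain a presentation of $M=M_0\otimes D$, which is zero exactly when $M_0$ is zero. Since $\mathsf{PSPACE}$ is closed under complements, the theorem follows. ∎

*Proof of Theorem 1.3(b).* Since $\mathcal L$ is fixed, $\delta$ is bounded. Apart from the enumeration, the algorithm of Section 5.1 therefore runs in deterministic polynomial time. If $Q=1$, the enumeration is Gaussian elimination. This settles the case $k=1$.

Let $k=2$ and $c_1=1$. Then $Q$ is an elementary abelian $p_1$-group. Every simple $\mathbb F_{p_2}Q$-module is specified by a homomorphism $Q\to C_{p_1}$ and one of the boundedly many simple $\mathbb F_{p_2}C_{p_1}$-modules. Finding a simple $V$ for which $\mathcal S(V)$ has a non-zero solution is thus an $\mathsf{NP}$ search problem. If $\mathsf P=\mathsf{NP}$, Lemma 4.2 gives an enumeration in time polynomial in its input and output. Conversely, an algorithm with running time $(\ell+n)^{O(1)}$ decides $3$-SAT in polynomial time, by Sections 6.1 and 6.2.

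In the remaining cases, one implication is (5). For the other, choose $U$ and $p$ as follows.

- If $c_1\ge2$, let $U$ be a non-abelian group of order $p_1^3$, and let $p=p_2$.
- If $c_1=1$, then $k\ge3$. Let $U=C_{p_2}\wr C_{p_1}$ and $p=p_3$.

In both cases $[U,U]$ is non-trivial and has order prime to $p$. Also $\mathcal L(M\rtimes U^m)=1$ for every $\mathbb F_p[U^m]$-module $M$. By Theorem 6.2 and Section 6.1, an algorithm with running time $(\ell+n)^{O(1)}$ gives $\mathsf P=\mathsf{PSPACE}$. ∎

### 6.4 Conclusions

Niemeyer (1994) singles out the difficulty of verifying that a soluble quotient is the largest one. Once the primes are prescribed, the complexity of this problem can be determined.

**Corollary 6.3.** *Fix a finite set $\Pi$ of at least two primes. Let $\theta:G\to K$ be an epimorphism onto a soluble $\Pi$-group given by a consistent power conjugate presentation. Deciding whether $K$ is the largest finite soluble $\Pi$-quotient of $G$ is $\mathsf{PSPACE}$-complete. Deciding whether it is the largest finite soluble quotient is $\mathsf{PSPACE}$-hard.*

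*Proof.* The first property holds exactly when $R/[R,R]R^p$ is trivial for every $p\in\Pi$. Lemma 5.1, with $P=1$, tests this in polynomial space. For the hardness of both problems, take distinct $p,q\in\Pi$ and a non-abelian group $U$ of order $q^3$, and apply Theorem 6.2 and Lemma 6.1. ∎

Two questions are left open. We do not know whether the second problem of Corollary 6.3 lies in $\mathsf{PSPACE}$. Nor do we know whether the factor $n^{C\delta}$ in Theorem 1.1 can be made polynomial uniformly in $\mathcal L$. The latter is tied to the question of polynomial collection stated by Newman and Niemeyer (2015). The bounds proved here are asymptotic, and the algorithms have not been implemented.
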